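\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thma}{Theorem A}
\def\bbr{\mathbb{R}}\def\bbq{\mathbb{Q}}\def\bbz{\mathbb{Z}}\def\bbc{\mathbb{C}}
\def\bba{\mathbb{A}}\def\bbg{\mathbb{G}}\def\bbp{\mathbb{P}}\def\bbm{\mathbb{M}}
\def\bbn{\mathbb{N}}\def\bbu{\mathbb{U}}\def\bbv{\mathbb{V}}\def\bbh{\mathbb{H}}
\def\bbb{\mathbb{B}}\def\bbl{\mathbb{L}}\def\bbs{\mathbb{S}}
\def\pcal{\mathcal{P}}\def\hcal{\mathcal{H}}\def\kcal{\mathcal{K}}
\def\Kbf{\mathbf{K}}\def\vare{\varepsilon}\def\ba{\backslash}
\def\la{\langle}\def\ra{\rangle}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}

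\begin{document}
\title{The rate of equidistribution of translates of horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 37A17, 11F72}

\begin{abstract}
Let $\bbg$ be a simply connected, almost simple, isotropic $\bbq$-group and $\Gamma$ a congruence subgroup. Mohammadi and Salehi Golsefidy found the limits of the diagonal translates of horospherical measures on $\bbg(\bbr)/\Gamma$. In the first part of the article we give a rate for each of these limits. The exponents come from a polytope, and when the $\bbq$-rank is at least two we show that this polytope cannot be enlarged. For split groups the error is at most the reciprocal of the smallest fundamental weight, up to logarithms, and in higher rank this exponent is best possible. We also obtain a rate for absolutely continuous measures in the whole cone of convergence, and an error term for a smooth count of horospheres.
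\end{abstract}
\maketitle

\section{Introduction.}

A closed horocycle of length $1/y$ on the modular surface equidistributes as $y\to0$. Zagier~\cite{Za} showed that the error is $o(y^{1/2})$, and that the bound $O(y^{3/4-\vare})$ is equivalent to the Riemann hypothesis. Sarnak~\cite{Sa} treated all non-compact surfaces of finite area. In both works the rate is read off from the poles of an Eisenstein series.

In higher rank a diagonal element may stretch a closed horosphere in some directions and shrink it in others. Mohammadi and Salehi Golsefidy~\cite{MS} showed that the fate of the translate is decided by the fundamental weights, and they identified all the limits. Their proof gives no rate. Following Kleinbock and Margulis~\cite{KM2}, Dabbs, Kelly and Li~\cite[Theorems 2 and 3]{DKL} proved an effective version for $\SL_n(\bbr)/\SL_n(\bbz)$ and asked for one in general. Shi~\cite[Theorem 1.6]{Shi} proved effective convergence of closed horospherical orbits to the Haar measure on general quotients. In these results the exponent is an unspecified positive number, produced by combining mixing with non-divergence. Explicit exponents are known in special directions. Edwards~\cite{Ed} obtained the rate of mixing when the whole horosphere is expanded, and Dru\c{t}u and Peyerimhoff~\cite{DP} treated the most singular ray for $\SL_n(\bbz)$.

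In this work we make the theorem of \cite{MS} effective in its full generality, including the limits along the walls, and we determine the exponents. For $\SL_n(\bbz)$ with $n\geq 3$, the best exponent in \cite[Theorem 2]{DKL} turns out to be $1$, up to logarithms. Unlike the case $n=2$, this does not depend on the location of the zeros of $\zeta$: the obstruction is a pole attached to a pair of adjacent simple roots.

The method is that of Zagier and Sarnak, in several variables. Sarnak had remarked that the qualitative theorem can be proved with Eisenstein series (see the introduction of \cite{MS}), and their poles and growth near $\rho$ are used for counting in \cite{FMT,ST}. What has to be added here is a description of the whole region between $\rho$ and the next poles, a bound in that region which is uniform in the inducing data, and a proof that those poles do occur. The bound is derived from the Maass--Selberg relations of Langlands and Arthur. The passage to absolutely continuous measures uses Venkatesh's form of the van der Corput inequality~\cite[\S3]{Ve}; see \cite{BG} for a related use.

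\section{Statement of the results}\label{s:statement}

Let $\bbg$ be a simply connected, almost $\bbq$-simple, $\bbq$-isotropic group. Put $G=\bbg(\bbr)$, let $\Gamma\subseteq\bbg(\bbq)$ be a congruence subgroup, and put $X=G/\Gamma$. Fix a maximal $\bbq$-split torus $\bbs$ and a minimal $\bbq$-parabolic subgroup $\bbp\supseteq\bbs$. Let $A=\bbs(\bbr)^\circ$, let $\Delta$ be the set of simple relative roots, and let $\ell=|\Delta|$.

For $E\subseteq\Delta$ let $\bbp_E$ be the standard parabolic subgroup and $\bbl_E$ its standard Levi factor. As in \cite{MS}, $Q_E$ is the product of $R_u(\bbp_E)(\bbr)$ and the real points of the $\bbr$-isotropic almost $\bbq$-simple factors of $[\bbl_E,\bbl_E]$. We write $\mu_E$ for the $Q_E$-invariant probability measure on $Q_E\Gamma/\Gamma$. Thus $\mu_\Delta$ is the Haar measure of $X$.

Let $\Sigma$ be the set of positive indivisible relative roots, and put
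\[
m_\beta=\dim\mathfrak g_\beta+2\dim\mathfrak g_{2\beta},\qquad \rho=\tfrac12\sum_{\beta\in\Sigma}m_\beta\beta .
\]
Let $\{\omega_\alpha\}$ be the basis dual to the simple coroots $\{\alpha^\vee\}$. We identify $\theta\in\bbc^\Delta$ with $\sum\theta_\alpha\omega_\alpha$, and we parametrize $A$ by
\[
a_x=\exp\Big(\sum_{\alpha\in\Delta}x_\alpha\alpha^\vee\Big),\qquad x\in\bbr^\Delta .
\]
The fundamental weight $\lambda_\alpha$ of \cite{MS} is a positive multiple of $\omega_\alpha$, and $\lambda_\alpha(a_x)=e^{x_\alpha}$ if $\bbg$ is split. The measure $a_x\mu_F$ depends only on the $x_\alpha$ with $\alpha\notin F$.

\begin{thma}[{\cite[Theorem 1]{MS}}]
Let $E\subseteq F\subseteq\Delta$. If $x_\alpha\to-\infty$ for some $\alpha\notin E$, then $a_x\mu_E$ diverges. If $x_\alpha=0$ for $\alpha\notin F$ and $x_\alpha\to\infty$ for $\alpha\in F\setminus E$, then $a_x\mu_E\to\mu_F$.
\end{thma}

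Our exponents involve one spectral invariant $\tau_\alpha\in(0,m_\alpha]$ for each simple root. It is the distance between the two rightmost poles of the rank one intertwining operator of $\alpha$, taken over all levels, and it equals $m_\alpha$ if there is only one pole in the right half-plane (Definition~\ref{d:tau}). It does not depend on $\Gamma$. Define the polytope
\[
\pcal=\Big\{\theta\in\bbr^\Delta:\ 0\le\theta_\alpha\le\tau_\alpha\ \ (\alpha\in\Delta),\quad \la\rho-\theta,\beta^\vee\ra\ge m_\beta\ \ (\beta\in\Sigma\setminus\Delta)\Big\},
\]
and let $\kappa_\alpha=\max\{t: t\omega_\alpha\in\pcal\}$. We will see that $\kappa_\alpha>0$. For $E\subseteq F$ put
\[
\nu_{E,F}=\sum_{E\subseteq I\subseteq F}(-1)^{|I\setminus E|}\mu_I .
\]
By inclusion--exclusion, $\mu_E-\mu_F$ is the sum of the $\nu_{I,F}$ over $E\subseteq I\subsetneq F$. Let $\|f\|_k$ be the $C^k$ norm defined by a basis of $\Lie G$ acting on $X$, and put
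\[
k=\dim G+2\ell+1,\qquad N=2|\Sigma|+2\ell .
\]

\begin{thm}\label{t:main}
Let $C\subseteq X$ be compact and let $f\in C^\infty(X)$ be supported in $C$. Let $E\subseteq F\subseteq\Delta$, put $J=F\setminus E$, and let $x\in\bbr^\Delta$ satisfy $x_\alpha\ge0$ for $\alpha\in J$. Then
\begin{itemize}
\item[i)] $\displaystyle |a_x\mu_E(f)-a_x\mu_F(f)|\ll\|f\|_k\sum_{\alpha\in J}(1+x_\alpha)^Ne^{-\kappa_\alpha x_\alpha}$.
\item[ii)] For every $\theta\in\pcal$,
$\displaystyle\ |a_x\nu_{E,F}(f)|\ll\|f\|_k\Big(1+\sum_{\alpha\in J}x_\alpha\Big)^N\prod_{\alpha\in J}e^{-\theta_\alpha x_\alpha}$.
\end{itemize}
The implied constants depend only on $\bbg$, $\Gamma$ and $C$.
\end{thm}

No condition is placed on the coordinates outside $J$, so the estimates are uniform as one passes from one wall to another. For split groups everything is explicit.

\begin{cor}\label{c:split}
Suppose that $\bbg$ is $\bbq$-split. Then
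\[
\pcal=\{\theta\in[0,1]^\Delta:\ \theta_\alpha+\theta_\gamma\le1\text{ whenever $\alpha,\gamma$ are adjacent in the Dynkin diagram}\}.
\]
In particular $\kappa_\alpha=1$, and for $a=a_x$ as in Theorem~\ref{t:main},
\[
|a\mu_E(f)-a\mu_F(f)|\ll\|f\|_k\sum_{\alpha\in F\setminus E}\frac{(1+\log\lambda_\alpha(a))^N}{\lambda_\alpha(a)} .
\]
\end{cor}

The next theorem says that, for every $\bbg$ of higher rank, $\pcal$ is exactly the set of admissible exponents.

\begin{thm}\label{t:polytope}
Suppose $\ell\ge2$, and let $\theta\in[0,\infty)^\Delta\setminus\pcal$. Then there are a congruence subgroup $\Gamma$, a function $f\in C_c^\infty(G/\Gamma)$ and $\vare>0$ such that $e^{\theta\cdot x-\vare|x|}\,a_x\nu_{\varnothing,\Delta}(f)$ is unbounded on $[0,\infty)^\Delta$.
\end{thm}

For split groups we also have lower bounds for the discrepancy itself. Put $d_\alpha=\sum_{\gamma\in\Delta\setminus\{\alpha\}}|\la\alpha,\gamma^\vee\ra|$. In the simply laced case this is the number of neighbours of $\alpha$.

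\begin{thm}\label{t:sharp}
Let $\bbg$ be a Chevalley group with $\ell\ge2$, and let $\Gamma=\bbg(\bbz)$.
\begin{itemize}
\item[i)] There is $f\in C_c^\infty(X)$ such that the bound $a_x\mu_\varnothing(f)-\mu_\Delta(f)=O(e^{-\kappa\min_\alpha x_\alpha})$ on $[0,\infty)^\Delta$ fails for every $\kappa>1$.
\item[ii)] If $d_\alpha\ge2$, there is $f\in C_c^\infty(X)$ such that, whenever $0<v_\alpha<v_\gamma$ for all $\gamma\ne\alpha$,
\[
\limsup_{t\to\infty}\ t^{2-d_\alpha}e^{tv_\alpha}\,|a_{tv}\mu_\varnothing(f)-\mu_\Delta(f)|>0 .
\]
\end{itemize}
In both parts $f$ can be taken invariant under a maximal compact subgroup of $G$.
\end{thm}

Let us look at some examples. For $\SL_3$ the polytope is the triangle with vertices $0,\omega_1,\omega_2$. So if $\lambda_1(a),\lambda_2(a)\geq1$, then up to logarithms
\[
a\mu_\varnothing(f)=a\mu_{\{\alpha_1\}}(f)+a\mu_{\{\alpha_2\}}(f)-\mu_\Delta(f)+O\big(\max(\lambda_1(a),\lambda_2(a))^{-1}\big).
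\]
For $\SL_5$, consider the ray $a(t)=\diag(t^6,t^7,t^{-12},t^9,t^{-10})$, chosen in \cite[\S2]{MS} because it expands the unipotent radical of no proper standard parabolic subgroup. Its fundamental weights are $t^6,t^{13},t,t^{10}$, and $d_{\alpha_3}=2$. Hence $a(t)\mu_\varnothing(f)-\mu_\Delta(f)$ is $O(t^{-1}(\log t)^N)$, and for some $f$ it is not $o(t^{-1})$. In type $D_4$ the central root has $d_\alpha=3$, so the logarithms in Corollary~\ref{c:split} cannot be dropped in general.

We do not claim that part (i) of Theorem~\ref{t:main} is sharp along every ray. When the smallest weight belongs to an end of the diagram, as it does inside the Weyl chamber of $\SL_n$, the bounds of \cite{Ed,DP} can be stronger. Nor is our value of $N$ optimal.

Theorem~\ref{t:main} also yields an effective form of \cite[Theorem 2]{MS}.

\begin{thm}\label{t:abs}
There are $\delta>0$ and $k'$, depending only on $\bbg$, with the following property. Let $E\subsetneq\Delta$, let $\varphi\in C^1(X)$ have $\|\varphi\|_1<\infty$, and let $f$ and $C$ be as in Theorem~\ref{t:main}. If $x_\alpha\geq0$ for $\alpha\notin E$, then
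\[
\Big|\int\varphi(y)f(a_xy)\,d\mu_E(y)-\mu_E(\varphi)\mu_\Delta(f)\Big|\ll_{\Gamma,C}\|\varphi\|_1\|f\|_{k'}\,e^{-\delta\min_{\alpha\notin E}x_\alpha}.
\]
\end{thm}

The corresponding results \cite[Theorem 4]{DKL} and \cite[Theorem 1.5]{Shi} require $a_x$ to expand a horospherical subgroup. This excludes the ray in $\SL_5$ above, and the remaining range is raised as a problem in \cite{DKL}. On the other hand, those results allow pieces of non-closed orbits, which Theorem~\ref{t:abs} does not.

{\bf Counting horospheres:} the group $A$ acts on $G/Q_E$ on the right. Put $\chi_E(a)=\det(\Ad(a)|_{\Lie Q_E})$, and give $G/Q_E$ the invariant measure compatible with $\mu_\Delta$ and $\mu_E$.

\begin{thm}\label{t:count}
Let $\psi\in C_c^\infty(G/Q_E)$. If $x_\alpha\ge0$ for $\alpha\notin E$, then
\[
\sum_{\gamma\in\Gamma/\Gamma\cap Q_E}\psi(\gamma a_x^{-1})=\chi_E(a_x)\Big(\int_{G/Q_E}\psi+O_{\Gamma,\psi}\Big(\sum_{\alpha\notin E}(1+x_\alpha)^Ne^{-\kappa_\alpha x_\alpha}\Big)\Big).
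\]
\end{thm}

For instance, count the complete flags of primitive sublattices of $\bbz^n$ with a smooth weight which keeps the $j$-th covolume near $T_j\ge2$. The result is a constant multiple of $\prod T_j^2$, with relative error $O(\sum T_j^{-1}(\log T_j)^N)$. See \cite[Theorem 2.1]{HS} for the asymptotic with sharp cutoffs.

\section{Preliminaries and notation}

\subsection{}\label{ss:roots}
Let $W$ be the relative Weyl group, $w_0$ its longest element, and $s_\alpha$ the simple reflections. The function $\beta\mapsto m_\beta$ is constant on conjugacy classes of roots, and $\la\rho,\alpha^\vee\ra=m_\alpha$ for $\alpha\in\Delta$.

We have $\la\rho,\beta^\vee\ra>m_\beta$ for $\beta\in\Sigma\setminus\Delta$. Indeed, choose $\gamma\in\Delta$ with $\la\gamma,\beta^\vee\ra>0$. Then $\beta'=s_\gamma\beta\in\Sigma$ has smaller height, and by induction
\[
\la\rho,\beta^\vee\ra=\la\rho,\beta'^\vee\ra+\la\gamma,\beta^\vee\ra m_\gamma>m_{\beta'}=m_\beta .
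\]
Given that $\tau_\alpha>0$ (Lemma~\ref{l:rankone}), the open convex set
\[
\Omega=\{\theta\in\bbr^\Delta:\ \theta_\alpha<\tau_\alpha\ (\alpha\in\Delta),\quad\la\rho-\theta,\beta^\vee\ra>m_\beta\ (\beta\in\Sigma\setminus\Delta)\}
\]
therefore contains $(-\infty,0]^\Delta$. In particular $\kappa_\alpha>0$. Note that $\pcal=\overline\Omega\cap[0,\infty)^\Delta$. For $0<\vare\le1$ let $\Omega_\vare$ be the set of points of $\Omega$ at distance at least $\vare$ from $\partial\Omega$. In estimates on $\Omega_\vare$ the real part of $\theta$ is always confined to a bounded set, on which the constants may depend.

\subsection{}\label{ss:adeles}
Write $\bbp=\bbm\bbu$, where $\bbm$ is the centralizer of $\bbs$. Let $\bbn$ be the connected normal $\bbq$-subgroup of $\bbp$ whose group of real points is $Q_\varnothing$. For a $\bbq$-group $\bbh$ put $[\bbh]=\bbh(\bbq)\ba\bbh(\bba)$. Fix a maximal compact subgroup $\Kbf$ of $\bbg(\bba)$ in good position relative to $\bbm$, and let $H:\bbg(\bba)\to\Lie A$ be the Iwasawa projection. The space $\kcal=(\bbm(\bbq)\ba\bbm(\bba)^1)\times\Kbf$ is compact. We regard its points $(m,k)$ as the products $mk$.

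Write $\Gamma=\bbg(\bbq)\cap L$ with $L\subseteq\bbg(\bba_f)$ compact and open. By strong approximation, a function $f$ on $X$ corresponds to a function $\tilde f$ on $[\bbg]/L$ with $\tilde f(g)=f(g^{-1}\Gamma)$ for $g\in G$. Every smooth compactly supported function on $[\bbg]$ arises in this way from some $\Gamma$. Put $\tilde f_\bbn(g)=\int_{[\bbn]}\tilde f(ng)\,dn$. Strong approximation for $\bbn$ gives
\begin{equation}\label{e:constant}
\tilde f_\bbn(g^{-1})=g\mu_\varnothing(f)\qquad(g\in G).
\end{equation}
By reduction theory, $\omega_\alpha(H(\delta g))$ is bounded above for $\delta\in\bbg(\bbq)$ and $g$ in a compact set. So if $f$ has compact support and $g$ stays in a compact set, there is $c$ such that
\begin{equation}\label{e:support}
\tilde f_\bbn(a_x^{-1}g)=0\quad\text{unless $x_\alpha\ge-c$ for all $\alpha$.}
\end{equation}

Theorem A is stated in \cite{MS} for $\bbg(\bbz)$, with respect to an arbitrary embedding $\bbg\subseteq\mathrm{GL}_l$. The principal congruence subgroup of level $q$ has this form, since it is the stabilizer of the lattice $\{(Y,t)\in M_l(\bbz)\oplus\bbz: Y\equiv t1_l \bmod q\}$ under $g(Y,t)=(gY,t)$. The measures $\mu_E$ are compatible with finite covers, so Theorem A holds for every congruence subgroup.

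\subsection{}\label{ss:eisenstein}
Let $\hcal$ be the Hilbert space of functions on $\bbg(\bba)$ which are left invariant under $A\,\bbp(\bbq)\bbn(\bba)$, with inner product $(\phi,\phi')=\int_\kcal\phi\overline{\phi'}$. Let $\hcal^0$ be the dense subspace of automorphic forms, that is, of smooth vectors finite under $\Kbf$ and under the centre of the enveloping algebra of $\Lie\bbm(\bbr)$. As $\bbp$ is minimal, all of them are cuspidal. For $\phi\in\hcal^0$ put
\[
\phi_\lambda(g)=\phi(g)e^{\la\lambda+\rho,H(g)\ra},\qquad E(g,\phi,\lambda)=\sum_{\delta\in\bbp(\bbq)\ba\bbg(\bbq)}\phi_\lambda(\delta g).
\]
We use the following results of Langlands~\cite{La1}; see \cite[II.1, IV.1]{MW} and \cite[\S7]{Ar2}.

\begin{enumerate}
\item The series converges absolutely if $\re\la\lambda,\alpha^\vee\ra>m_\alpha$ for all $\alpha\in\Delta$, and it extends meromorphically. Its constant term along $\bbp$ is $\sum_{w\in W}(M(w,\lambda)\phi)_{w\lambda}$, where the $M(w,\lambda)$ are the standard intertwining operators.
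\item These operators are meromorphic, and $M(ww',\lambda)=M(w,w'\lambda)M(w',\lambda)$. Every $\phi$ lies in a finite dimensional subspace stable under all of them. (They preserve $\hcal^0$ because $\bbn\cap\bbm$ is normalized by the normalizer of $\bbs$ in $\bbg(\bbq)$.)
\item $M(s_\alpha,\lambda)=M_\alpha(s)$ depends only on $s=\la\lambda,\alpha^\vee\ra$. For $\re s>m_\alpha$ it is given by an absolutely convergent integral over the root group of $\alpha$.
\end{enumerate}
Thus $M_\alpha(s)M_\alpha(-s)=1$, and a reduced word $w=s_{\alpha_n}\cdots s_{\alpha_1}$ gives
\begin{equation}\label{e:factor}
M(w,\lambda)=M_{\alpha_n}(\la\lambda,\beta_n^\vee\ra)\cdots M_{\alpha_1}(\la\lambda,\beta_1^\vee\ra).
\end{equation}
Here $\beta_1,\dots,\beta_n$ are the distinct elements $\beta\in\Sigma$ with $w\beta<0$, and $\beta_j$ is conjugate to $\alpha_j$. By a \emph{pole of $M_\alpha$} we mean a pole of $M_\alpha(s)\phi$ for some $\phi\in\hcal^0$.

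Let $\Lambda^T$ be Arthur's truncation operator. On a given compact set it does not change functions once $T$ is sufficiently regular. For $T$ sufficiently regular in terms of the group alone, the Maass--Selberg relation \cite[\S4]{Ar1}, \cite[Proposition 15.3]{Ar2} states that
\begin{equation}\label{e:MS}
\int_{[\bbg]}\Lambda^TE(\phi,\lambda)\overline{\Lambda^TE(\phi,\bar\lambda')}
=c_0\sum_{w,w'\in W}\frac{e^{\la w\lambda+w'\lambda',T\ra}\big(M(w,\lambda)\phi,M(w',\bar\lambda')\phi\big)}{\prod_{\alpha\in\Delta}\la w\lambda+w'\lambda',\alpha^\vee\ra},
\end{equation}
where $c_0>0$ is a constant. This is an identity of meromorphic functions of $(\lambda,\lambda')$, and the left side is holomorphic wherever both Eisenstein series are. The same formula holds for the Levi subgroups of $\bbg$.

\subsection{}\label{ss:mixing}
Let $\bbh$ be simply connected, almost $\bbq$-simple and $\bbq$-isotropic. By Clozel's theorem~\cite{Cl} (see also \cite[\S6]{EMV}) there are $0<\eta_0<1$ and $k_0$, depending only on $\bbh$, such that on every congruence quotient of $\bbh(\bbr)$
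\begin{equation}\label{e:mixing}
\Big|\int f_1(hy)f_2(y)\,dy-\int f_1\int f_2\Big|\ll\|\Ad h\|^{-\eta_0}\|f_1\|_{k_0}\|f_2\|_{k_0}.
\end{equation}
Suppose that $\bbh$ has $\bbq$-rank one. Let $\bbv$ be the unipotent radical of a proper $\bbq$-parabolic subgroup, and let $b_t$ be a one-parameter subgroup of a $\bbq$-split torus in that parabolic which expands $\bbv$. Margulis' thickening argument \cite[Proposition 2.4.8]{KM1} deduces from \eqref{e:mixing} that there is $\delta_0>0$, independent of the level, such that
\begin{equation}\label{e:horo}
F_\bbv(b_t^{-1}h):=\int_{[\bbv]}F(vb_t^{-1}h)\,dv=\int_{[\bbh]}F+O_F(e^{-\delta_0t})\qquad(t\ge0).
\end{equation}
Here $F\in C_c^\infty([\bbh])$, the measures are probability measures, and the estimate is uniform for $h$ in compact sets.

\section{Translates of horospherical measures}

In this section we prove Theorem~\ref{t:main}, Corollary~\ref{c:split} and Theorem~\ref{t:abs}.

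\subsection{}
We begin with the rank one operators.

\begin{lem}\label{l:rankone}
Let $\alpha\in\Delta$.
\begin{enumerate}
\item For $0<\re s\le R$ and $\phi\in\hcal^0$ we have $\|M_\alpha(s)\phi\|\ll_R(1+|\im s|^{-1})\|\phi\|$. In particular, the poles of $M_\alpha$ in $\re s>0$ are real and simple.
\item There is $\delta_0>0$ such that $m_\alpha$ is the only pole of $M_\alpha$ in $\re s>m_\alpha-\delta_0$. It is a pole of $M_\alpha(s)1$.
\item If $\gamma\in\Delta$ is conjugate to $\alpha$ under $W$, then $M_\alpha$ and $M_\gamma$ have the same poles.
\item If $\bbg$ is split, then $s=1$ is the only pole of $M_\alpha$ in $\re s>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $s=\sigma+iy$. Apply \eqref{e:MS} on $\bbl_{\{\alpha\}}$ to the function $m\mapsto\phi(mk)$, with $\lambda'=\bar\lambda$ and $T=t\alpha^\vee$ for a fixed large $t$. Integrate over $k\in\Kbf$. The left side is non-negative, so
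\[
0\le\frac{e^{2\sigma t}\|\phi\|^2-e^{-2\sigma t}\|M_\alpha(s)\phi\|^2}{2\sigma}+\frac{\|\phi\|\,\|M_\alpha(s)\phi\|}{|y|}.
\]
Hence $r=e^{-2\sigma t}\|M_\alpha(s)\phi\|/\|\phi\|$ satisfies $r^2\le1+2\sigma r/|y|$, and so $r\le1+2\sigma/|y|$.

(2) Let $\bbh$ be the $\bbq$-isotropic almost simple factor of $[\bbl_{\{\alpha\}},\bbl_{\{\alpha\}}]$. It is simply connected and has $\bbq$-rank one. Put $\bbb=\bbh\cap\bbp$, $\bbv=\bbh\cap\bbu$ and $b_t=\exp(t\alpha^\vee)$. Fix $\phi\in\hcal^0$ and $g\in\bbg(\bba)$. With $\lambda=s\omega_\alpha$, put $\psi_s(h)=\phi_\lambda(hg)$ for $h\in\bbh(\bba)$. For $\re s>m_\alpha$ the series $\sum_{\delta\in\bbb(\bbq)\ba\bbh(\bbq)}\psi_s(\delta h)$ converges, and its constant term is $\psi_s(h)+(M_\alpha(s)\phi)_{s_\alpha\lambda}(hg)$.

Take $\eta\in C_c^\infty(\bbb(\bbq)\bbv(\bba)\ba\bbh(\bba))$ and put $F(h)=\sum_\delta\eta(\delta h)$, so that $F\in C_c^\infty([\bbh])$. Integrate $F$ against the series and unfold in the two possible ways. This gives
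\[
\int\eta(h)\big(\psi_s(h)+(M_\alpha(s)\phi)_{s_\alpha\lambda}(hg)\big)dh
=\int_\bbr e^{(m_\alpha-s)t}\int_{\kcal'}F_\bbv(b_t^{-1}h)\psi_s(h)\,dh\,dt,
\]
where $\kcal'$ is the analogue of $\kcal$ for $\bbh$. The inner integral vanishes for $t$ near $-\infty$. By \eqref{e:horo}, the right side is the sum of $(s-m_\alpha)^{-1}\int F\int_{\kcal'}\psi_s$ and a function holomorphic in $\re s>m_\alpha-\delta_0$. Since $\eta$ and $g$ are arbitrary, the leading Laurent coefficient of $M_\alpha(s)\phi$ at any other pole in this half-plane would vanish identically. So there is no such pole. If $\phi=1$ and $\eta\ge0$ is not zero, then the residue at $m_\alpha$ is positive.

(3) If $w\gamma=\alpha$, then $s_\alpha w=ws_\gamma$. So with $s=\la\lambda,\gamma^\vee\ra$,
\[
M_\alpha(s)M(w,\lambda)=M(w,s_\gamma\lambda)M_\gamma(s).
\]
As $w\gamma>0$, none of the factors \eqref{e:factor} of $M(w,\lambda)$ or $M(w,s_\gamma\lambda)$ has constant argument on a hyperplane $\la\lambda,\gamma^\vee\ra=s_0$. On a finite dimensional stable subspace, both operators are therefore regular and invertible at a generic point of this hyperplane. The claim follows.

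(4) Here $\hcal^0$ is a direct sum of spaces induced from characters $\chi$ of the torus. On each of them $M_\alpha(s)$ is the operator of $\SL_2$ attached to the Dirichlet character $\chi'=\chi\circ\alpha^\vee$. On a factorizable vector it is a ratio $L^S(s,\chi')/L^S(s+1,\chi')$ of partial $L$-functions, times finitely many local integrals which converge for $\re s>0$.
\end{proof}

\begin{definition}\label{d:tau}
Let $\tau_\alpha$ be the largest $\tau\in(0,m_\alpha]$ such that $M_\alpha$ has no pole in $\re s>m_\alpha-\tau$ other than $m_\alpha$.
\end{definition}

\subsection{}
From now on we write
\[
\lambda=\rho-\theta,\qquad p(\theta)=\prod_{\alpha\in\Delta}(-\theta_\alpha)=\prod_{\alpha\in\Delta}(\la\lambda,\alpha^\vee\ra-m_\alpha).
\]

\begin{lem}\label{l:Mw}
For $w\in W$ and $\phi\in\hcal^0$, the function $p(\theta)M(w,\lambda)\phi$ is holomorphic for $\re\theta\in\Omega$. For $\re\theta\in\Omega_\vare$ its norm is $\ll\vare^{-2|\Sigma|}(1+|\theta|)^\ell\|\phi\|$.
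\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{e:Malpha}
\|(s-m_\alpha)M_\alpha(s)\phi\|\ll_R\vare^{-1}(1+|s|)\|\phi\|\qquad(m_\alpha-\tau_\alpha+\vare\le\re s\le R).
\end{equation}
If $|\im s|\ge\vare/4$, this is Lemma~\ref{l:rankone}(1). Otherwise put $\sigma=\re s$ and $r=\vare/2$, and consider
\[
z\mapsto(r^2-(z-\sigma)^2)(z-m_\alpha)M_\alpha(z)\phi,
\]
which is holomorphic on $|z-\sigma|\le r$. On the boundary circle the first factor has modulus $2r|\im z|$, so the function is $O(r\|\phi\|)$ there. At $z=s$ the first factor is at least $r^2$. The maximum principle gives \eqref{e:Malpha}.

Now use \eqref{e:factor}. If $\beta_j$ is simple, then $\tau_{\alpha_j}=\tau_{\beta_j}$ by Lemma~\ref{l:rankone}(3). We combine the $j$-th operator with the factor $-\theta_{\beta_j}$ of $p$ and apply \eqref{e:Malpha}. If $\beta_j$ is not simple, then $s=\la\lambda,\beta_j^\vee\ra$ has $\re s-m_{\alpha_j}\gg\vare$. So the $j$-th operator is holomorphic, and its norm is $O(\vare^{-2})$ by \eqref{e:Malpha}. Each unused factor of $p$ is at most $|\theta|$.
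\end{proof}

\begin{prop}\label{p:tube}
Let $f$ be as in Theorem~\ref{t:main} and let $\phi\in\hcal^0$. Then $p(\theta)\int_{[\bbg]}\tilde f\,E(\phi,\lambda)$ is holomorphic for $\re\theta\in\Omega$. For $\re\theta\in\Omega_\vare$ it is
\[
\ll\vare^{-N+\ell}(1+|\theta|)^\ell\|f\|_0\|\phi\|.
\]
The implied constant does not depend on $\phi$.
\end{prop}

\begin{proof}
Fix $T$ so that truncation has no effect on the part of $[\bbg]$ corresponding to $C$. Let $B(\theta,\theta')$ be \eqref{e:MS} multiplied by $p(\theta)p(\theta')$, where $\lambda'=\rho-\theta'$. Consider it on the tube over $\Omega\times\Omega$.

The left side of \eqref{e:MS} shows that each component of the polar divisor of $B$ is defined by a condition on $\theta$ alone or on $\theta'$ alone. The right side and Lemma~\ref{l:Mw} show that each component lies in a hyperplane $\la w\lambda+w'\lambda',\alpha^\vee\ra=0$. Such a hyperplane projects onto both factors. Hence the polar divisor is empty and $B$ is holomorphic.

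Fix a vector $v$ parallel to none of these finitely many hyperplanes. Let $\re\theta\in\Omega_\vare$, and restrict $B$ to the complex line $z\mapsto(\theta,\bar\theta)+zv$. Each linear factor in the denominators becomes a fixed non-zero multiple of some $z-z_i$. By the pigeonhole principle there is $r\asymp\vare$ such that the disc $|z|\le r$ lies over $\Omega_{\vare/2}\times\Omega_{\vare/2}$ and its boundary has distance $\gg\vare$ from every $z_i$. Lemma~\ref{l:Mw} and the maximum principle give
\[
|B(\theta,\bar\theta)|\ll\vare^{-4|\Sigma|-\ell}(1+|\theta|)^{2\ell}\|\phi\|^2 .
\]
Away from the poles of the Eisenstein series, the Cauchy--Schwarz inequality gives $|p(\theta)\int\tilde fE(\phi,\lambda)|\ll\|f\|_0B(\theta,\bar\theta)^{1/2}$. So this meromorphic function is locally bounded. It is therefore holomorphic, and it satisfies the stated bound.
\end{proof}

\subsection{}\label{ss:laplace}
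We now return to the measures. Put
\[
\Phi_f(x)=a_x\mu_\varnothing(f),\qquad u_f=\Big(\prod_{\alpha\in\Delta}\frac{\partial}{\partial x_\alpha}\Big)\Phi_f,\qquad Y_f(\theta)=\int_{\bbr^\Delta}u_f(x)e^{\theta\cdot x}dx .
\]
We have $\partial\Phi_f/\partial x_\alpha=\Phi_{\alpha^\vee f}$, where $\alpha^\vee f$ is the derivative of $f$ along $\alpha^\vee$. By \eqref{e:constant} and \eqref{e:support}, $\Phi_f$ and its derivatives are bounded and supported in $[-c,\infty)^\Delta$. So $Y_f$ is defined when all $\re\theta_\alpha<0$, and there
\begin{equation}\label{e:derivative}
Y_{\alpha^\vee f}(\theta)=-\theta_\alpha Y_f(\theta).
\end{equation}
In the same range put
\[
Z_f(\theta,g)=\int_{\bbr^\Delta}\tilde f_\bbn(a_x^{-1}g)e^{\theta\cdot x}dx\qquad(g\in\bbg(\bba)).
\]
Then $Y_f(\theta)=p(\theta)Z_f(\theta,e)$, and $Z_f(\theta,g)=e^{\la\theta,H(g)\ra}z_f(\theta)(g)$ for a vector $z_f(\theta)\in\hcal$. Unfolding gives, for suitably normalized measures,
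\begin{equation}\label{e:unfold}
\int_{[\bbg]}\tilde f\,E(\phi,\lambda)=\int_\kcal Z_f(\theta,g)\phi(g)\,dg=(z_f(\theta),\bar\phi).
\end{equation}

\begin{prop}\label{p:density}
The function $Y_f$ extends holomorphically to $\re\theta\in\Omega$. For $\theta\in\Omega_\vare$ and all $x\in\bbr^\Delta$,
\begin{equation}\label{e:density}
|u_f(x)|\ll\vare^{-N+\ell}\|f\|_k\,e^{-\theta\cdot x}.
\end{equation}
\end{prop}

\begin{proof}
Since $\hcal^0$ is dense, Proposition~\ref{p:tube} and \eqref{e:unfold} show that $p(\theta)z_f(\theta)$ extends to a holomorphic $\hcal$-valued function $y_f(\theta)$ on the tube. For $\re\theta\in\Omega_\vare$ it satisfies
\[
\|y_f(\theta)\|\ll\vare^{-N+\ell}(1+|\theta|)^\ell\|f\|_0 .
\]
By analytic continuation, $y_f(\theta)$ is fixed by $L'=L\cap\Kbf$.

To evaluate at the identity, multiply by a cutoff and apply the fundamental theorem of calculus in each local coordinate. This produces bounded compactly supported functions $\eta_j$ on $G$, and left invariant differential operators $D_j$ of order at most $\dim G$, such that $\Psi(e)=\sum_j\int_G\eta_jD_j\Psi$ for all smooth $\Psi$. Take $\Psi=Z_f(\theta,\cdot)$. Then $D_j\Psi=Z_{f_j}(\theta,\cdot)$, where $f_j$ is a derivative of $f$ of order at most $\dim G$. Thus
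\[
Y_f(\theta)=\sum_j\int_G\eta_j(g)e^{\la\theta,H(g)\ra}y_{f_j}(\theta)(g)\,dg .
\]
Let $G_0\subseteq G$ be compact and let $\phi\in\hcal$ be fixed by $L'$. The Iwasawa integration formula gives $\int_{G_0}|\phi|\ll\int_{G_0\times L'}|\phi|\ll\|\phi\|$. Therefore $Y_f$ extends to the tube, with the bound $\vare^{-N+\ell}(1+|\theta|)^\ell\|f\|_{\dim G}$. Using \eqref{e:derivative} $2\ell+1$ times, we get
\[
|Y_f(\theta)|\ll\vare^{-N+\ell}(1+|\theta|)^{-\ell-1}\|f\|_k\qquad(\re\theta\in\Omega_\vare).
\]
If all $\theta_\alpha<0$, Fourier inversion gives
\[
u_f(x)=(2\pi)^{-\ell}\int_{\bbr^\Delta}Y_f(\theta+i\xi)e^{-(\theta+i\xi)\cdot x}d\xi .
\]
By Cauchy's theorem the integral is the same for all $\theta$ in the convex set $\Omega$. This proves \eqref{e:density}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\theta^0\in\Omega$ with all coordinates positive. By \eqref{e:density} at $\theta^0$, the function $u_f$ is integrable. In view of its support, $\Phi_f(x)$ is the integral of $u_f$ over $\{y: y_\alpha\le x_\alpha\text{ for all }\alpha\}$. Let $I\subseteq\Delta$ and send $x_\alpha\to\infty$ for $\alpha\in I$, keeping the other coordinates fixed. Theorem A, applied to a translate of $f$, identifies the limit:
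\begin{equation}\label{e:muI}
a_x\mu_I(f)=\int_{\bbr^\Delta}u_f(y)\prod_{\alpha\notin I}\mathbf 1_{y_\alpha\le x_\alpha}\,dy .
\end{equation}
Taking the alternating sum over $I$, we obtain
\begin{equation}\label{e:nu}
a_x\nu_{E,F}(f)=(-1)^{|J|}\int_{\bbr^\Delta}u_f(y)\prod_{\alpha\in J}\mathbf 1_{y_\alpha>x_\alpha}\prod_{\alpha\notin F}\mathbf 1_{y_\alpha\le x_\alpha}\,dy .
\end{equation}

Let $\theta\in\pcal$. Put $\vare=(1+\sum_{\alpha\in J}x_\alpha)^{-1}$ and $\theta'=(1-\vare)\theta+\vare\theta^0$. By convexity $\theta'$ has distance $\gg\vare$ from $\partial\Omega$, and its coordinates are $\gg\vare$. Integrate \eqref{e:density} at $\theta'$ over $y_\alpha>x_\alpha$ for $\alpha\in J$, and over $y_\alpha\ge-c$ for $\alpha\notin J$. We get
\begin{equation}\label{e:tail}
\int|u_f(y)|\prod_{\alpha\in J}\mathbf 1_{y_\alpha>x_\alpha}\,dy\ll\vare^{-N}\|f\|_k\prod_{\alpha\in J}e^{-\theta'_\alpha x_\alpha}\ll\vare^{-N}\|f\|_k\prod_{\alpha\in J}e^{-\theta_\alpha x_\alpha}.
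\end{equation}
Together with \eqref{e:nu}, this is part (ii).

By \eqref{e:muI} we have $|a_x\mu_E(f)-a_x\mu_F(f)|\le\sum_{\alpha\in J}\int_{y_\alpha>x_\alpha}|u_f|$. Part (i) follows from \eqref{e:tail}, with $\{\alpha\}$ in place of $J$ and $\theta=\kappa_\alpha\omega_\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:split}]
All $m_\beta$ equal $1$, and $\tau_\alpha=1$ by Lemma~\ref{l:rankone}(4). If $\beta^\vee=\sum n_\alpha\alpha^\vee$, the inequality attached to $\beta$ reads $\sum n_\alpha(1-\theta_\alpha)\ge1$. For adjacent $\alpha,\gamma$ the sum $\alpha^\vee+\gamma^\vee$ is a coroot, and it gives $\theta_\alpha+\theta_\gamma\le1$. The support of any non-simple positive coroot contains two adjacent vertices, so the remaining inequalities follow from these.
\end{proof}

\subsection{Translates of absolutely continuous measures}
In \cite{MS} the limit of $a_x(\varphi\mu_E)$ is identified by showing that it is invariant under a unipotent flow. The following is a quantitative form of that argument.

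\begin{proof}[Proof of Theorem~\ref{t:abs}]
Write $a=a_x$ and $r=\min_{\alpha\notin E}x_\alpha$. We may assume that $f$ is real and, with $k'=\max(k,k_0)$, that $\|f\|_{k'}=\|\varphi\|_1=1$.

The sum of the roots in $R_u(\bbp_E)$, counted with multiplicity, vanishes on $\alpha^\vee$ for $\alpha\in E$ and is at least $2m_\alpha$ on $\alpha^\vee$ for $\alpha\notin E$. So one of these roots $\beta$ has $\beta(a)\ge e^{r/\dim G}$. Let $n_t=\exp(tY_\beta)$, where $Y_\beta$ is a fixed non-zero vector of $\mathfrak g_\beta$. Both $\mu_E$ and $\sigma=a\mu_E$ are invariant under $n_t$, and $n_ta=an_{t/\beta(a)}$.

Put $h=f-\mu_\Delta(f)$ and $h^t(y)=h(n_ty)$. We have to bound $I=\int\varphi(y)h(ay)\,d\mu_E$. For $0\le t\le T$,
\[
\int\varphi(y)h^t(ay)\,d\mu_E=\int\varphi(n_{-t/\beta(a)}y)h(ay)\,d\mu_E=I+O(Te^{-r/\dim G}).
\]
Averaging over $t$, and using Cauchy--Schwarz and the invariance of $\sigma$, we find
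\[
|I|\ll Te^{-r/\dim G}+\Big(\frac1T\int_{-T}^T|\sigma(h^th)|\,dt\Big)^{1/2}.
\]
By invariance again, $\sigma(h^th)=\sigma(f^tf)-2\mu_\Delta(f)\sigma(f)+\mu_\Delta(f)^2$. The function $f^tf$ is supported in $C$, and $\|f^tf\|_k\ll(1+|t|)^b$ with $b$ depending only on $\bbg$. Let $\kappa=\min\kappa_\alpha$. Theorem~\ref{t:main}(i) and \eqref{e:mixing} give
\[
\sigma(h^th)=\mu_\Delta(h^th)+O\big((1+|t|)^be^{-\kappa r/2}\big)\ll(1+|t|)^{-\eta_0}+(1+|t|)^be^{-\kappa r/2}.
\]
Hence for $T\geq1$ we have $|I|\ll Te^{-r/\dim G}+T^{-\eta_0/2}+T^{b/2}e^{-\kappa r/4}$. Take $T$ to be a small power of $e^r$.
\end{proof}

\section{Optimality of the exponents}

Our test functions are incomplete Eisenstein series. For $\eta\in C_c^\infty(\Lie A)$ and $\phi'\in\hcal^0$ put
\begin{equation}\label{e:test}
\tilde f(g)=\sum_{\delta\in\bbp(\bbq)\ba\bbg(\bbq)}\eta(H(\delta g))\overline{\phi'(\delta g)},\qquad\hat\eta(\lambda)=\int\eta(\xi)e^{\la\lambda-\rho,\xi\ra}d\xi .
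\end{equation}
Since $\kcal$ is compact, $\tilde f\in C_c^\infty([\bbg])$. The formula for the constant term gives
\begin{equation}\label{e:pairing}
\int_{[\bbg]}\tilde f\,E(\phi,\lambda)=\sum_{w\in W}\hat\eta(w\lambda)\,(M(w,\lambda)\phi,\phi').
\end{equation}
Exponential monomials are linearly independent. So finitely many Taylor coefficients of $\hat\eta$, at finitely many points, can be prescribed at will.

\subsection{}
We first treat a general group.

\begin{proof}[Proof of Theorem~\ref{t:polytope}]
Assume that the function in the statement is bounded for all $\Gamma$, $f$ and $\vare$. Let $\mathcal T$ be the set of $\theta'\in\bbc^\Delta$ with $\re\theta'_\alpha<\theta_\alpha$ for all $\alpha$. We claim that
\begin{equation}\label{e:claim}
p(\theta')\int_{[\bbg]}\tilde f\,E(\phi,\rho-\theta')\quad\text{is holomorphic on $\mathcal T$, for all $f$ and $\phi$.}
\end{equation}
Put $D=\prod_\alpha\alpha^\vee$. If $I\ne\varnothing$, then $a_x\mu_I(Df)=0$, because $a_x\mu_I(f)$ is independent of one of the coordinates. Hence $u_f(x)=a_x\nu_{\varnothing,\Delta}(Df)$. Apply the assumption to the translate of $Df$ by $a_{(-c,\dots,-c)}$. It shows that $e^{\theta\cdot x-\vare|x|}u_f(x)$ is bounded on $\bbr^\Delta$.

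By the Banach--Steinhaus theorem, this bound is uniform on bounded sets of smooth functions of a fixed level and with support in a fixed compact set. The right translates of $\tilde f$ by the elements $g$ of a compact subset of $\bbg(\bba)$ form such a set. For the translate by $g$, the transform $Y$ is $p(\theta')Z_f(\theta',g)$. So this function is holomorphic on $\mathcal T$ and locally bounded there, uniformly in $g$. Now \eqref{e:claim} follows from \eqref{e:unfold}.

Next we find a polar hyperplane $\mathcal Z=\{\la\lambda,\beta^\vee\ra=s_0\}$, with $s_0>0$, which meets $\rho-\mathcal T$. If $\la\rho-\theta,\beta^\vee\ra<m_\beta$ for some $\beta\in\Sigma\setminus\Delta$, take this $\beta$ and $s_0=m_\beta$.

Otherwise $\theta_\alpha>\tau_\alpha$ for some $\alpha$. The relative root system is irreducible and $\ell\ge2$, so $\alpha$ has a neighbour $\gamma$. The coroot of $s_\alpha\gamma$ is $\gamma^\vee+n\alpha^\vee$ with $n\ge1$. The inequality for this root reads
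\[
m_\gamma-\theta_\gamma+n(m_\alpha-\theta_\alpha)\ge m_\gamma,
\]
and it forces $\theta_\alpha\le m_\alpha$. By Definition~\ref{d:tau} and Lemma~\ref{l:rankone}, $M_\alpha$ has a pole $s_0$ with $m_\alpha-\theta_\alpha<s_0<m_\alpha$. Take $\beta=\alpha$ and this $s_0$.

In both cases Lemma~\ref{l:rankone} shows that the factor of $M(w_0,\lambda)$ attached to $\beta$ in \eqref{e:factor} has a simple pole along $\mathcal Z$, on some finite dimensional stable subspace $V$. Choose a generic real point $\lambda_0\in\mathcal Z\cap(\rho-\mathcal T)$. Then $p(\rho-\lambda_0)\ne0$, and the points $w\lambda_0$ are distinct. The factors attached to the other roots are regular and invertible on $V$ at $\lambda_0$.

So near $\lambda_0$ each $(\la\lambda,\beta^\vee\ra-s_0)M(w,\lambda)|_V$ is holomorphic, and its value at $\lambda_0$ is non-zero for $w=w_0$. Choose $\phi,\phi'\in V$ giving a non-zero matrix entry of this value. Choose $\eta$ with $\hat\eta(w_0\lambda_0)=1$ and $\hat\eta(w\lambda_0)=0$ for $w\ne w_0$. Then \eqref{e:pairing} is singular at $\lambda_0$, which contradicts \eqref{e:claim}.
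\end{proof}

\subsection{}
Now let $\bbg$ be a Chevalley group, with the standard choice of $\Kbf$. Take $\phi=\phi'=1$ in \eqref{e:test} and \eqref{e:pairing}. Then $\tilde f$ is $\Kbf$-invariant, so $f$ is a function on $G/\bbg(\bbz)$ invariant under a maximal compact subgroup of $G$. As $\bbq$ has class number one, $z_f(\theta)$ is a constant function. By \eqref{e:unfold} and the Gindikin--Karpelevich formula~\cite{La2}, up to a positive constant,
\begin{equation}\label{e:GK}
Y_f(\theta)=p(\theta)\sum_{w\in W}\hat\eta(w\lambda)\prod_{\beta\in\Sigma,\ w\beta<0}c(\la\lambda,\beta^\vee\ra),\qquad c(s)=\frac{\zeta^*(s)}{\zeta^*(s+1)} .
\end{equation}
Here $\zeta^*$ is the completed zeta function. On $[0,\infty)$ the function $c$ has no zero, its only pole is a simple one at $1$, and $c(0)=-1$. In particular $-\theta_\gamma c(1-\theta_\gamma)$ is regular and non-zero at $\theta_\gamma=0$.

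For $J\subseteq\Delta$ put $R_J(x)=a_x\nu_{\Delta\setminus J,\Delta}(f)$, a function of $x\in\bbr^J$. Let $\theta\in\Omega$ be positive on $J$ and zero outside $J$. By \eqref{e:nu}, \eqref{e:density} and Fubini's theorem,
\begin{equation}\label{e:RJ}
\int_{\bbr^J}R_J(x)e^{\theta\cdot x}dx=\frac{(-1)^{|J|}}{\prod_{\alpha\in J}\theta_\alpha}\,Y_f(\theta).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
(i) Let $J=\{\alpha,\gamma\}$ be a pair of adjacent roots, and put $\theta=\sigma(\omega_\alpha+\omega_\gamma)$. This lies in $\Omega$ for $0<\sigma<1/2$. At $\sigma=1/2$ the point $\lambda_0=\rho-\theta$ is regular and dominant. For non-simple $\beta$ we have $\la\lambda_0,\beta^\vee\ra\ge1$, with equality only if $\beta^\vee=\alpha^\vee+\gamma^\vee$. So in \eqref{e:GK} the coefficient of each $\hat\eta(w\lambda)$ has at most a simple pole at $\sigma=1/2$, and for $w=w_0$ it has one. Choose $\hat\eta$ equal to $1$ at $w_0\lambda_0$ and to $0$ at the other $w\lambda_0$. Then $|Y_f(\theta)|\to\infty$ as $\sigma\uparrow1/2$.

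Suppose the bound in (i) holds with some $\kappa>1$. Sending some of the coordinates to infinity, we get the same bound for every $\mu_I$, with the minimum taken over $\Delta\setminus I$. Hence
\[
R_J(x)\ll e^{-\kappa\min(x_\alpha,x_\gamma)}\qquad(x_\alpha,x_\gamma\ge0).
\]
By \eqref{e:nu} and \eqref{e:tail} we also have, for all $x$ and every $\vare>0$,
\[
R_J(x)\ll_\vare e^{-(1-\vare)\max(x_\alpha,x_\gamma,0)}.
\]
For $0\le s\le t$ one has $s+t\le(1+\kappa^{-1})\max(\kappa s,t)$. So the integral in \eqref{e:RJ} converges absolutely for $0<\sigma<\kappa/(\kappa+1)$. As $\kappa/(\kappa+1)>1/2$, it stays bounded as $\sigma\uparrow1/2$. This is a contradiction.

(ii) Put $\theta=(1-s)\omega_\alpha$ with $s\downarrow0$, and $\lambda_0=\rho-\omega_\alpha$. The stabilizer of $\lambda_0$ in $W$ is $\{1,s_\alpha\}$. For non-simple $\beta$, the number $\la\lambda_0,\beta^\vee\ra$ is a positive integer. It equals $1$ exactly when $\beta^\vee=\gamma^\vee+j\alpha^\vee$ with $\gamma\in\Delta\setminus\{\alpha\}$ and $1\le j\le|\la\alpha,\gamma^\vee\ra|$. There are $d_\alpha$ such roots. So each coefficient in \eqref{e:GK} has a pole of order at most $d_\alpha$ at $s=0$.

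The element $w_0s_\alpha$ inverts all positive roots except $\alpha$. Its coefficient $g(s)$ therefore has a pole of order exactly $d_\alpha$, and the terms of $w_0s_\alpha$ and $w_0$ add up to
\[
g(s)\big(\hat\eta(w_0\lambda-s\,w_0\alpha)+c(s)\hat\eta(w_0\lambda)\big).
\]
Choose $\hat\eta$ to vanish at $w_0\lambda_0$, with non-zero derivative in the direction $w_0\alpha$, and to vanish to order $d_\alpha$ at the other points of $W\lambda_0$. Since $c(0)=-1$, the bracket has a simple zero at $s=0$. The remaining terms of \eqref{e:GK} are bounded. Thus $|Y_f(\theta)|\asymp s^{1-d_\alpha}$.

If $R_{\{\alpha\}}(t)$ were $o(t^{d_\alpha-2}e^{-t})$ as $t\to\infty$, then \eqref{e:RJ} would give $Y_f(\theta)=o(s^{1-d_\alpha})$. Hence $\limsup t^{2-d_\alpha}e^t|R_{\{\alpha\}}(t)|>0$. Finally, Corollary~\ref{c:split} with $E=\varnothing$ and $F=\Delta\setminus\{\alpha\}$ gives
\[
a_{tv}\mu_\varnothing(f)-\mu_\Delta(f)=R_{\{\alpha\}}(tv_\alpha)+O\big(t^Ne^{-t\min_{\gamma\ne\alpha}v_\gamma}\big),
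\]
and the claim follows.
\end{proof}

\section{Counting horospheres.}

We use the unfolding method of Duke, Rudnick and Sarnak~\cite{DRS}. The approximate identity is replaced by a parametrix, so that nothing is lost in the exponent.

\begin{proof}[Proof of Theorem~\ref{t:count}]
Write $a=a_x$ and $\mathcal E=\sum_{\alpha\notin E}(1+x_\alpha)^Ne^{-\kappa_\alpha x_\alpha}$, and put
\[
F_\psi(g\Gamma)=\sum_{\gamma\in\Gamma/\Gamma\cap Q_E}\psi(g\gamma a^{-1}).
\]
Let $\eta\in C_c^k(X)$. Unfold, and replace $g$ by $ga$. This gives
\[
\mu_\Delta(F_\psi\eta)=\chi_E(a)\int_{G/Q_E}\psi(g)\,(ga\mu_E)(\eta)\,dg .
\]
Theorem~\ref{t:main} extends to $C^k$ functions by approximation, and here $g$ can be taken in a fixed compact set. So
\begin{equation}\label{e:weak}
\mu_\Delta(F_\psi\eta)=\chi_E(a)\Big(\mu_\Delta(\eta)\int\psi+O_{\psi,\eta}(\mathcal E)\Big).
\end{equation}

Let $\mathcal L$ be the sum of the squares of a basis of $\Lie G$, acting on the left. It is elliptic on $X$. For large $j$, a parametrix of $\mathcal L^j$ provides $\eta_1,\eta_2\in C_c^k(X)$ such that
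\[
\Psi(e\Gamma)=\mu_\Delta(\eta_1\mathcal L^j\Psi)+\mu_\Delta(\eta_2\Psi)
\]
for all smooth $\Psi$. Taking $\Psi=1$ shows that $\mu_\Delta(\eta_2)=1$. Now take $\Psi=F_\psi$. We have $\mathcal L^jF_\psi=F_{\mathcal L^j\psi}$ and $\int\mathcal L^j\psi=0$. Applying \eqref{e:weak} to both terms gives $F_\psi(e\Gamma)=\chi_E(a)(\int\psi+O(\mathcal E))$.
\end{proof}

\begin{thebibliography}{EMV}
\bibitem[Ar1]{Ar1} J. Arthur, \emph{A trace formula for reductive groups II: applications of a truncation operator}, Compositio Math. 40 (1980), 87--121.
\bibitem[Ar2]{Ar2} J. Arthur, \emph{An introduction to the trace formula}, Clay Math. Proc. 4 (2005), 1--263.
\bibitem[BG]{BG} M. Bj\"orklund and A. Gorodnik, \emph{Effective multiple equidistribution of translated measures}, Int. Math. Res. Not. (2023).
\bibitem[Cl]{Cl} L. Clozel, \emph{D\'emonstration de la conjecture $\tau$}, Invent. Math. 151 (2003), 297--328.
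\bibitem[DKL]{DKL} K. Dabbs, M. Kelly and H. Li, \emph{Effective equidistribution of translates of maximal horospherical measures in the space of lattices}, J. Mod. Dyn. 10 (2016); arXiv:1604.04341.
\bibitem[DP]{DP} C. Dru\c{t}u and N. Peyerimhoff, \emph{Effective equidistribution of expanding horospheres in the locally symmetric space $SO(d)\ba SL_d(\bbr)/SL_d(\bbz)$}, arXiv:2001.07693.
\bibitem[DRS]{DRS} W. Duke, Z. Rudnick and P. Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993), 143--179.
\bibitem[Ed]{Ed} S. Edwards, \emph{On the rate of equidistribution of expanding translates of horospheres in $\Gamma\ba G$}, Comment. Math. Helv. 96 (2021); arXiv:1701.04977.
\bibitem[EMV]{EMV} M. Einsiedler, G. Margulis and A. Venkatesh, \emph{Effective equidistribution for closed orbits of semisimple groups on homogeneous spaces}, Invent. Math. 177 (2009), 137--212.
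\bibitem[FMT]{FMT} J. Franke, Yu. Manin and Yu. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.
\bibitem[HS]{HS} Z. Huang and N. de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.
\bibitem[KM1]{KM1} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996), 141--172.
\bibitem[KM2]{KM2} D. Kleinbock and G. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in: Number theory, analysis and geometry, Springer, 2012, 385--396.
\bibitem[La1]{La1} R. Langlands, \emph{On the functional equations satisfied by Eisenstein series}, Lecture Notes in Math. 544, Springer, 1976.
\bibitem[La2]{La2} R. Langlands, \emph{Euler products}, Yale Univ. Press, 1971.
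\bibitem[MW]{MW} C. M\oe glin and J.-L. Waldspurger, \emph{Spectral decomposition and Eisenstein series}, Cambridge Univ. Press, 1995.
\bibitem[MS]{MS} A. Mohammadi and A. Salehi Golsefidy, \emph{Translate of horospheres and counting problems}, Amer. J. Math. 136 (2014); arXiv:1309.2352.
\bibitem[Sa]{Sa} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. 34 (1981), 719--739.
\bibitem[Shi]{Shi} R. Shi, \emph{Expanding cone and applications to homogeneous dynamics}, arXiv:1510.05256.
\bibitem[ST]{ST} M. Strauch and Yu. Tschinkel, \emph{Height zeta functions of toric bundles over flag varieties}, Selecta Math. 5 (1999), 325--396.
\bibitem[Ve]{Ve} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. 172 (2010), 989--1094.
\bibitem[Za]{Za} D. Zagier, \emph{Eisenstein series and the Riemann zeta function}, in: Automorphic forms, representation theory and arithmetic (Bombay, 1979), Springer, 1981, 275--301.
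\end{thebibliography}
\end{document}
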